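\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\eps=\varepsilon
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\X{\mathcal{X}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\pa}{\partial_{\alpha}}
\newcommand{\pe}{\partial_{\varepsilon}}

\begin{document}

\title[Linear response in the intermittent family]{Linear response in the intermittent family: a short proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorems of Bahsoun and Saussol on differentiability, in a weighted $C^0$-norm, of finite and infinite SRB measures of non-uniformly expanding interval maps. The proof uses no spectral gap and no rate of mixing. We show that a copy of a fixed compact convex set, shrunk by a factor of order $\eps$ about the unperturbed induced density, is invariant under the perturbed transfer operator. This makes the difference quotients precompact, and they have only one possible limit. For Pomeau--Manneville maps, a single maximum principle controls all derivatives of the inverse branches.
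\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
When a chaotic system is slightly modified, one would like to predict the change in its long-term averages from the unmodified system alone. To first order, this asks for the derivative of the Sinai--Ruelle--Bowen (SRB) measure with respect to a parameter. If the derivative exists, the system is said to have linear response.

\bigskip

Ruelle \cite{R} established linear response for uniformly hyperbolic systems; the survey \cite{Ba} describes later positive and negative results. For the intermittent maps of \cite{LSV,PM}, the finite measure case was settled by Baladi and Todd \cite{BT} and by Korepanov \cite{K}. Bahsoun and Saussol \cite{BS} proved general theorems, based on inducing, which give differentiability of the density in a weighted $C^0$-norm whether the measure is finite or infinite. Subsequent work treats random maps \cite{BRS,DL} and the transition between finite and infinite measure \cite{Ar}.

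\bigskip

In this note we reprove the theorems of \cite{BS}, including their application to the intermittent family. The original proof quotes a spectral gap for the induced transfer operators $\hat L_\eps$ on $C^1$ and $C^2$, and a list of six orbit estimates from \cite{K}. It then differentiates $\hat L_\eps\hat h$ in $C^1$, where $\hat h$ is the unperturbed induced density, proves a continuity property of the resolvent, and derives three more orbit estimates. We replace all of this by two observations.
\begin{itemize}
\item Each $\hat L_\eps$ maps a fixed compact convex set $\D$ of densities into itself with room to spare. As a result it also preserves $\hat h+C|\eps|(\D-\hat h)$. So the difference quotients of the induced densities stay in a compact set.
\item Along a backward orbit $z_n$ of the neutral branch, each derivative of $\log (2z_n)^\alpha$ is a weighted average of its previous value and a bounded quantity. So it is bounded, whatever its order.
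\end{itemize}
Several ingredients are borrowed. The inducing formula and its termwise differentiation come from \cite{BS}. The set $\D$ is a section of the classical cone of log-Lipschitz functions \cite{Li}, and the room left in that cone is what drives the coupling arguments of \cite{K,KKM}, where it is used to prove exponential mixing. The coordinate $z^\alpha$ is standard \cite{K,KWW}. A weighted average of the above kind is used for the first parameter derivative by Dragi\v{c}evi\'c and Lepp\"anen \cite[Lemma 9]{DL}, who estimate the other derivatives separately.

\bigskip

Section \ref{setup} describes the maps and Section \ref{results} states the results. The general theorems are proved in Section \ref{proofs}, and the intermittent family is treated in Section \ref{LSVmaps}. The appendix, on which no proof depends, shows that one regularity property used in \cite{BS} and here cannot be dropped.

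\section{Setup and Assumptions}\label{setup}
The parameter $\eps$ ranges over an open interval $V\ni0$, which we shrink when convenient, and we omit the subscript $\eps$ when $\eps=0$. A prime is a derivative in the space variable. For an inverse branch $g_{\omega,\eps}$ we write $J_{\omega,\eps}=|g_{\omega,\eps}'|$.

\subsection{Maps with an inducing scheme}\label{ss:T}
Let $T_\eps\colon[0,1]\to[0,1]$ be non-singular, with two monotone onto branches defined on $[0,1/2]$ and on $\Delta=[1/2,1]$. Call their inverses $g_{0,\eps}$ and $g_{1,\eps}$. The first return map $\hat T_\eps$ to $\Delta$ has inverse branches
\[
g_{\omega,\eps}=g_{1,\eps}\circ g_{0,\eps}^{\,n},\qquad \omega\in\Omega=\{10^n: n\ge0\},
\]
and the intervals $g_{\omega,\eps}(\Delta)$ are assumed to partition $\Delta$ (mod $0$). Note that $g_{\omega,\eps}$ is defined on all of $[0,1]$. Fix $\gamma>0$, and let $\B$ be the Banach space of continuous functions on $(0,1]$ with finite norm $\|f\|_\B=\sup_{x} x^\gamma|f(x)|$. We assume the following.
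\begin{itemize}
\item[(A1)] Up to a scalar, $T_\eps$ has a unique absolutely continuous invariant measure, possibly infinite. So does $\hat T_\eps$, with a continuous density $\hat h_\eps$, and $\hat h\in C^1(\Delta)$.
\item[(A2)] For each $\omega$, the maps $\eps\mapsto g_{\omega,\eps}\in C^0[0,1]$ and $\eps\mapsto J_{\omega,\eps}\in\B$ are differentiable.
\item[(A3)] $\displaystyle\sup_{\omega,\eps}\|\pe g_{\omega,\eps}\|_{C^0}<\infty$ and $\displaystyle\sum_\omega\sup_\eps\big(\|J_{\omega,\eps}\|_\B+\|\pe J_{\omega,\eps}\|_\B\big)<\infty$.
\end{itemize}
Put $a_\omega=\pe g_{\omega,\eps}|_{\eps=0}$ and $b_\omega=\pe J_{\omega,\eps}|_{\eps=0}$. For a function $\Phi$ on $\Delta$, define on $(0,1]$
\begin{equation}\label{eq:P}
P_\eps\Phi=\sum_\omega\Phi\circ g_{\omega,\eps}\,J_{\omega,\eps},\qquad
\dot P\Phi=\sum_\omega\big(\Phi'\circ g_\omega\,a_\omega J_\omega+\Phi\circ g_\omega\,b_\omega\big).
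\end{equation}
On $\Delta$, the first series is the transfer operator $\hat L_\eps$ of $\hat T_\eps$. Hence
\begin{equation}\label{eq:density}
h_\eps:=P_\eps\hat h_\eps
\end{equation}
equals $\hat h_\eps$ on $\Delta$. Separating the term $n=0$ gives $h_\eps=h_\eps\circ g_{1,\eps}|g_{1,\eps}'|+h_\eps\circ g_{0,\eps}|g_{0,\eps}'|$, so $h_\eps$ is the invariant density of $T_\eps$. The operators in the response formula of \cite{BS} are
\[
F_0\Phi=1_\Delta\Phi+(1-1_\Delta)P\Phi,\qquad Q\Phi=(1-1_\Delta)\dot P\Phi .
\]

\subsection{Expanding maps with countably many branches}\label{ss:hatT}
Now let $\Delta$ be any compact interval and $\Omega$ a finite or countable set. Let $\hat T_\eps\colon\Delta\to\Delta$ have inverse branches $g_{\omega,\eps}\in C^2(\Delta)$, $\omega\in\Omega$, whose images partition $\Delta$ (mod $0$). We use \eqref{eq:P} on $\Delta$, where $P_\eps=\hat L_\eps$. We assume the following.
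\begin{itemize}
\item[(B1)] $\sup_\omega\|g_\omega'\|_{C^0}<1$ and $K:=\sup_{\omega,\eps}\|g_{\omega,\eps}''/g_{\omega,\eps}'\|_{C^0}<\infty$.
\item[(B2)] The derivatives $\pe g^{(j)}_{\omega,\eps}$, $j=0,1,2$, exist and are continuous on $V\times\Delta$, and $\sum_\omega c_\omega<\infty$, where
\[
c_\omega=\sup_\eps\big(\|g'_{\omega,\eps}\|_{C^0}+\|\pe g'_{\omega,\eps}\|_{C^0}+\|\pe g''_{\omega,\eps}\|_{C^0}\big).
\]
\end{itemize}
Then $\hat T_\eps$ has a unique invariant probability density $\hat h_\eps$ (Lemma \ref{lem:fixed}). The last assumption concerns only the unperturbed map.
\begin{itemize}
\item[(B3)] $\hat h$ has a Lipschitz derivative.
\end{itemize}
This is automatic when the $g_\omega$ are $C^3$ with $\sum_\omega\|g_\omega'''\|_{C^0}<\infty$ (Lemma \ref{lem:reg}).

After shrinking $V$, (B1) and (B2) give a constant $\theta$ such that
\begin{equation}\label{eq:unif}
|g_{\omega,\eps}'|\le\theta<1,\qquad |\pe g_{\omega,\eps}|\le|\Delta|\sum_{\omega'} c_{\omega'}\qquad\text{for all }\omega,\eps.
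\end{equation}
For the second bound, note that the intervals $g_{\omega,\eps}(\Delta)$ move continuously without overlapping, so their order does not depend on $\eps$. Thus $g_{\omega,\eps}(x)-\min\Delta$ is the sum of $\int_\Delta J_{\omega',\eps}$ over a fixed set of $\omega'\ne\omega$, plus the integral of $J_{\omega,\eps}$ over a fixed subinterval.

\begin{remark}\label{rem:hyp}
These assumptions cover the maps of \cite[Section 2]{BS}. We have spelled out what is used tacitly there: the partial derivatives are continuous, which gives (A2); the bound on $\pe g_{\omega,\eps}$ in (A3) is uniform in $\omega$; and $\hat h\in C^1$, without which $Q\hat h$ is undefined. The setup of \cite[Subsection 2.2]{BS} also asserts a spectral gap on $C^2$. This implies $\hat h\in C^2$, and $\hat h''$ enters the proof there. We keep only the weaker property (B3). The appendix shows that Theorem \ref{thm:B} is false under (B1) and (B2) alone, even when every branch is $C^\infty$.
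\end{remark}

\section{Statement of the main results}\label{results}
The results of this section are due to Bahsoun and Saussol \cite{BS}. The first passes differentiability from the induced map to the original one.

\begin{theorem}\label{thm:A}
Let $T_\eps$ be as in Subsection \ref{ss:T}, and suppose that for some $\hat h^*\in C^0(\Delta)$
\begin{equation}\label{eq:diffhat}
\lim_{\eps\to0}\Big\|\frac{\hat h_\eps-\hat h}{\eps}-\hat h^*\Big\|_{C^0}=0 .
\end{equation}
Then $h^*:=F_0\hat h^*+Q\hat h$ belongs to $\B$, and
\[
\lim_{\eps\to0}\Big\|\frac{h_\eps-h}{\eps}-h^*\Big\|_{\B}=0 .
\]
If $\gamma<1$, the convergence also holds in $L^1$.
\end{theorem}

The second provides \eqref{eq:diffhat}. We write $\Lip(v)$ for the Lipschitz constant of $v$, and $\Lip_0$ for the space of Lipschitz functions on $\Delta$ with zero integral.

\begin{theorem}\label{thm:B}
Let $\hat T_\eps$ be as in Subsection \ref{ss:hatT}. Then $I-\hat L$ is a bijection of $\Lip_0$, and \eqref{eq:diffhat} holds with
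\[
\hat h^*=(I-\hat L)^{-1}\hat L[A_0\hat h'+B_0\hat h],
\]
where
\[
A_0=-\frac{\pe\hat T_\eps}{\hat T_\eps'}\Big|_{\eps=0},\qquad
B_0=\Big(\frac{\pe\hat T_\eps\cdot\hat T_\eps''}{(\hat T_\eps')^2}-\frac{\pe\hat T_\eps'}{\hat T_\eps'}\Big)\Big|_{\eps=0}.
\]
\end{theorem}

Combining the two theorems gives the response formula.

\begin{corollary}\label{cor}
If $T_\eps$ is as in Subsection \ref{ss:T} and its induced map is as in Subsection \ref{ss:hatT}, then $\eps\mapsto h_\eps\in\B$ is differentiable at $0$, with derivative
\begin{equation}\label{eq:lrf}
h^*=F_0(I-\hat L)^{-1}\hat L[A_0\hat h'+B_0\hat h]+Q\hat h .
\end{equation}
\end{corollary}

The main example is the family of \cite{LSV}, defined for $\alpha>0$ by
\[
T_\alpha(x)=\begin{cases}x(1+(2x)^\alpha),&0\le x\le1/2,\\ 2x-1,&1/2<x\le1.\end{cases}
\]
It is classical \cite{LSV,Th} that $T_\alpha$ has a unique $\sigma$-finite absolutely continuous invariant measure up to a scalar, and that it is finite exactly when $\alpha<1$. We normalize its density by $\int_{1/2}^1h_\alpha=1$.

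\begin{theorem}\label{thm:C}
For all $0<\alpha_0<\gamma$, the map $\alpha\mapsto h_\alpha\in\B$ is differentiable at $\alpha_0$. Its derivative is given by \eqref{eq:lrf}, with $\eps=\alpha-\alpha_0$.
\end{theorem}

\begin{remark}
When $\gamma<1$, integration is continuous on $\B$. The probability density $h_\eps/\int h_\eps$ is then differentiable too, with derivative $h^*/\int h-h\int h^*/(\int h)^2$.
\end{remark}

\section{Proof of the results}\label{proofs}
Constants $C$ may change from line to line, but do not depend on the parameter, the branch or the point. The following lemma serves both general theorems. Let $\X=\B$ in the setting of Subsection \ref{ss:T}, and $\X=C^0(\Delta)$ in that of Subsection \ref{ss:hatT}.

\begin{lemma}\label{lem:term}
Let $\Phi\in C^1(\Delta)$, and let $u_\eps\to u$ in $C^0(\Delta)$ as $\eps\to0$, possibly along a sequence. Then
\[
\frac{P_\eps(\Phi+\eps u_\eps)-P\Phi}{\eps}\longrightarrow Pu+\dot P\Phi\quad\text{in }\X .
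\]
\end{lemma}
\begin{proof}
The term of index $\omega$ on the left is
\[
u_\eps\circ g_{\omega,\eps}\,J_{\omega,\eps}
+\frac{\Phi\circ g_{\omega,\eps}-\Phi\circ g_\omega}{\eps}\,J_{\omega,\eps}
+\Phi\circ g_\omega\,\frac{J_{\omega,\eps}-J_\omega}{\eps}.
\]
Since $u$ and $\Phi'$ are uniformly continuous, it converges in $\X$ to the term of index $\omega$ on the right. By (A3), or by (B2) and \eqref{eq:unif}, its norm is at most $C\sup_\eps(\|J_{\omega,\eps}\|_\X+\|\pe J_{\omega,\eps}\|_\X)$, which is summable. Dominated convergence concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
{\bf Strategy of the proof.} We construct a compact convex set that absorbs small perturbations, and trap $\hat h_\eps$ in a copy of it of size $O(\eps)$. Lemma \ref{lem:term} then identifies every limit point of the difference quotients. We use repeatedly that a continuous affine self-map of a compact convex set has a fixed point, namely any limit point of the Ces\`aro averages of an orbit. The next three lemmas need only (B1) and (B2).

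Put $M=(K+1)/(1-\theta)$ and
\[
\D=\Big\{f\colon\Delta\to(0,\infty)\ :\ \int f=1,\quad f(x)\le e^{M|x-y|}f(y)\ \text{ for all }x,y\Big\}.
\]
This set is convex. Its elements lie between $\kappa:=e^{-M|\Delta|}/|\Delta|$ and $e^{M|\Delta|}/|\Delta|$, and are uniformly Lipschitz. So it is compact in $C^0$. Put $\delta=\kappa/(1+M|\Delta|)$.

\begin{lemma}\label{lem:room}
If $f\in\D$, $v\in\Lip_0$ and $\Lip(v)\le\delta$, then $\hat L_\eps f+v\in\D$.
\end{lemma}
\begin{proof}
The logarithm of each term $f\circ g_{\omega,\eps}J_{\omega,\eps}$ is Lipschitz with constant $\theta M+K=M-1$. Hence so is the logarithm of their sum $\varphi=\hat L_\eps f$. As $\int\varphi=1$, we get $\varphi\in\D$, and in particular $\varphi\ge\kappa$. Since $|v|\le\delta|\Delta|$, we have $\varphi+Mv\ge\delta$. Therefore $\varphi+v>0$ and, almost everywhere,
\[
|(\varphi+v)'|\le(M-1)\varphi+\delta\le M(\varphi+v).\qedhere
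\]
\end{proof}

\begin{lemma}\label{lem:fixed}
The operator $\hat L_\eps$ fixes a unique probability density $\hat h_\eps$, which lies in $\D$. The Ces\`aro averages of $\hat L_\eps^nf$ converge uniformly to $\hat h_\eps\int f$ for every Lipschitz $f$. Moreover, $I-\hat L_\eps$ is a bijection of $\Lip_0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:room}, $\hat L_\eps$ has a fixed point $\hat h_\eps\in\D$, and $\D$ contains $\hat h_\eps+v$ for every $v\in\Lip_0$ with $\Lip(v)\le\delta$. Thus $\D$ spans the Lipschitz functions, and $\hat L_\eps$ preserves $\Lip_0$. Take such a $v$. The map $f\mapsto\hat L_\eps f+v$ has a fixed point $f\in\D$, and then $v=(I-\hat L_\eps)(f-\hat h_\eps)$. If $\hat L_\eps v=v$, then Lemma \ref{lem:room} gives inductively $\hat h_\eps+kv\in\D$ for all $k\ge1$, so $v=0$. By scaling, $I-\hat L_\eps$ is bijective.

In particular $\hat h_\eps$ is the only fixed point in $\D$, so the Ces\`aro averages converge for $f\in\D$, hence for all Lipschitz $f$. As $\hat L_\eps$ has norm one on $L^1$, they converge in $L^1$ to $\hat h_\eps\int f$ for every $f\in L^1$. This gives uniqueness.
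\end{proof}

\begin{lemma}\label{lem:reg}
If the $g_\omega$ are $C^3$ and $\sum_\omega\|g_\omega'''\|_{C^0}<\infty$, then {\rm(B3)} holds.
\end{lemma}
\begin{proof}
For $f\in\D\cap C^2$ we have
\[
(\hat Lf)''=\sum_\omega\big(f''\circ g_\omega\,(g_\omega')^2J_\omega+3f'\circ g_\omega\,g_\omega'J_\omega'+f\circ g_\omega\,J_\omega''\big).
\]
Since $\hat h\ge\kappa$, this gives $|(\hat Lf)''|\le\theta^2\hat L|f''|+C\hat h$ with $C$ independent of $f$. So $\hat L$ preserves the inequality $|f''|\le C\hat h/(1-\theta^2)$. Starting from the constant density, we see that $\hat h$ is a uniform limit of Ces\`aro averages with uniformly bounded second derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have
\[
(\hat L_\eps\hat h)'=\sum_\omega\big(\hat h'\circ g_{\omega,\eps}\;g_{\omega,\eps}'J_{\omega,\eps}+\hat h\circ g_{\omega,\eps}\;J_{\omega,\eps}'\big).
\]
By (B3) and \eqref{eq:unif}, the factors $\hat h'\circ g_{\omega,\eps}$ and $\hat h\circ g_{\omega,\eps}$ are uniformly bounded and uniformly Lipschitz in $\eps$. By (B1) and (B2), the factors $g'_{\omega,\eps}J_{\omega,\eps}$ and $J'_{\omega,\eps}$ have size and Lipschitz constant in $\eps$ at most $Cc_\omega$. Hence, for some $C_1>0$,
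\[
\hat L_\eps\hat h-\hat h\in\Lip_0,\qquad \Lip(\hat L_\eps\hat h-\hat h)\le C_1|\eps| .
\]
Let $\eps\neq0$ be so small that $t:=C_1|\eps|/\delta\le1$. For $f\in\D$,
\[
\hat L_\eps\big((1-t)\hat h+tf\big)=(1-t)\hat h+t\Big(\hat L_\eps f+\frac{1-t}{t}(\hat L_\eps\hat h-\hat h)\Big),
\]
and the last bracket belongs to $\D$ by Lemma \ref{lem:room}. So $\hat L_\eps$ preserves the compact convex set $(1-t)\hat h+t\D$, which must therefore contain $\hat h_\eps$. In other words,
\[
u_\eps:=\frac{\hat h_\eps-\hat h}{\eps}\ \in\ \pm\frac{C_1}{\delta}(\D-\hat h).
\]
The right side is a fixed subset of $\Lip_0$ which is compact in $C^0$. Let $u$ be any limit point of $u_\eps$ as $\eps\to0$. Since $\hat h_\eps=\hat L_\eps\hat h_\eps$, Lemma \ref{lem:term} gives $u=\hat Lu+\dot P\hat h$. By Lemma \ref{lem:fixed}, this determines $u$. Thus $u_\eps\to(I-\hat L)^{-1}\dot P\hat h$ in $C^0$.

Finally, differentiating the identities $\hat T_\eps\circ g_{\omega,\eps}=\mathrm{id}$ and $\hat T_\eps'\circ g_{\omega,\eps}\cdot g_{\omega,\eps}'=1$ in $\eps$ gives $a_\omega=A_0\circ g_\omega$ and $b_\omega=B_0\circ g_\omega\,J_\omega$. Hence $\dot P\hat h=\hat L[A_0\hat h'+B_0\hat h]$.
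\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
By \eqref{eq:density} and Lemma \ref{lem:term} with $\Phi=\hat h$ and $u_\eps=(\hat h_\eps-\hat h)/\eps$, the quotient $(h_\eps-h)/\eps$ converges in $\B$ to $P\hat h^*+\dot P\hat h$. Outside $\Delta$ this is $F_0\hat h^*+Q\hat h$ by definition. On $\Delta$ we have $h_\eps=\hat h_\eps$, so the limit is $\hat h^*$, which is again $F_0\hat h^*+Q\hat h$. If $\gamma<1$, then $\|f\|_{L^1}\le\|f\|_\B/(1-\gamma)$ gives the last claim. \qed

\section{Verifying the assumptions for the intermittent family}\label{LSVmaps}
We now prove Theorem \ref{thm:C}. Decreasing $\gamma$ strengthens the norm, so we may assume $\gamma<\alpha_0+1$. Fix a compact interval $U\subset(0,\infty)$, with $\alpha_0$ in its interior, on which $\alpha<\gamma<\alpha+1$.

For $z=z_0\in(0,1]$, let $z_n$ be its $n$-th preimage under the left branch of $T_\alpha$. Then $g_\omega(z)=(1+z_n)/2$ for $\omega=10^n$. Put $s_n=(2z_n)^\alpha$. For $n\ge1$ we have $s_n\le1$ and
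\begin{equation}\label{eq:rec}
z_{n-1}=(1+s_n)z_n,\qquad z_{n-1}'=\big(1+(1+\alpha)s_n\big)z_n' .
\end{equation}
The difference $s_n^{-1}-s_{n-1}^{-1}=(1-(1+s_n)^{-\alpha})/s_n$ is bounded below by a positive constant, so
\begin{equation}\label{eq:sn}
s_n\le C/n .
\end{equation}
In terms of $\lambda_n=\log s_n$, the first relation in \eqref{eq:rec} reads
\begin{equation}\label{eq:lam}
\lambda_{n-1}=\lambda_n+\psi(\alpha,\lambda_n),\qquad\psi(\alpha,\lambda)=\alpha\log(1+e^\lambda).
\end{equation}
Since $\partial_\lambda\psi>0$, this defines $\lambda_n$ as a smooth function of $(\alpha,\lambda_0)$.

\begin{lemma}\label{lem:max}
Each partial derivative of $\lambda_n$ of positive order with respect to $(\alpha,\lambda_0)$ is bounded, uniformly in $n$, $\alpha\in U$ and $\lambda_0\le\alpha\log2$.
\end{lemma}
\begin{proof}
On $U\times(-\infty,0]$, every partial derivative of $\psi$ is $O(e^\lambda)$, and $e^\lambda\le C\partial_\lambda\psi$. Put $p_n=\partial_\lambda\psi(\alpha,\lambda_n)$ for $n\ge1$. Let $\partial$ be a partial derivative of order $k\ge1$, and assume the claim for all lower positive orders. Applying $\partial$ to \eqref{eq:lam} gives
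\[
\partial\lambda_{n-1}=(1+p_n)\,\partial\lambda_n+E_n .
\]
Here $E_n$ is a sum of a fixed number of terms. Each is a partial derivative of $\psi$ times a product, possibly empty, of derivatives of $\lambda_n$ of orders between $1$ and $k-1$. So $|E_n|\le C_kp_n$, and
\[
|\partial\lambda_n|\le\frac{|\partial\lambda_{n-1}|+p_nC_k}{1+p_n}\le\max\{|\partial\lambda_{n-1}|,C_k\}.
\]
Since $|\partial\lambda_0|\le1$, the claim follows for order $k$.
\end{proof}

We return to the variables $(\alpha,z)$.

\begin{lemma}\label{lem:est}
There is $p>1$ such that, for all $i,j\ge0$ and uniformly in $n\ge0$, $\alpha\in U$ and $z\in(0,1]$,
\[
|z_n''|\le C\frac{z_n'}{z},\qquad |\pa^iz_n|\le C_i,\qquad z^{\gamma+j}\,|\pa^i\partial_z^jz_n'|\le\frac{C_{i,j}}{(n+1)^p}.
\]
\end{lemma}
\begin{proof}
The case $n=0$ is trivial, so let $n\ge1$. By \eqref{eq:rec},
\begin{equation}\label{eq:prod}
z_n'=\Big(\frac{z_n}{z}\Big)^{1+\alpha}e^{R_n},\qquad R_n=\sum_{k=1}^n\log\frac{(1+s_k)^{1+\alpha}}{1+(1+\alpha)s_k}.
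\end{equation}
The linear terms cancel in each summand, which is therefore $s_k^2$ times a smooth function of $(\alpha,s_k)\in U\times[0,1]$. By Lemma \ref{lem:max} and \eqref{eq:sn}, each of its partial derivatives in $(\alpha,\lambda_0)$ is $O(s_k^2)=O(k^{-2})$. So $R_n$ and each of its partial derivatives in $(\alpha,\lambda_0)$ are bounded uniformly in $n$.

Put $\ell_n=1+|\log z_n|$. As $z_n\le z\le1$, the quantities $\log 2z$, $\lambda_0$ and $\lambda_n$ are $O(\ell_n)$. We have
\[
\log z_n=\frac{\lambda_n}{\alpha}-\log2,\qquad\log z_n'=\Big(1+\frac1\alpha\Big)(\lambda_n-\lambda_0)+R_n .
\]
Since $\lambda_0=\alpha\log2z$, the operators $z\partial_z$ and $\pa$ (at fixed $z$) act on these expressions as $\alpha\partial_{\lambda_0}$ and $\pa+(\log 2z)\partial_{\lambda_0}$. Hence $z\partial_z\log z_n'$ is bounded, which is the first claim. Also, $\pa^i(z\partial_z)^j$ applied to either logarithm is $O(\ell_n^{i+1})$. Exponentiating, we find a power $r=r(i,j)$ such that
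\[
|\pa^iz_n|\le C\ell_n^r z_n,\qquad z^j|\pa^i\partial_z^jz_n'|\le C\ell_n^rz_n' .
\]
The second claim follows. For the third, \eqref{eq:prod} and $\gamma<1+\alpha$ give $z^\gamma z_n'\le Cz_n^\gamma$. Choose $p>1$ with $p\max U<\gamma$. Then $\ell_n^rz_n^\gamma\le Cz_n^{p\alpha}\le Cs_n^p\le Cn^{-p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The intervals $g_\omega(\Delta)$ partition $\Delta$ (mod $0$) because $z_n\to0$, and $0<g_\omega'=z_n'/2\le1/2$. On $\Delta$ we have $z\ge1/2$. So Lemma \ref{lem:est} gives (B1), gives (B2) on taking $i,j\le1$, and gives (B3) on taking $j=2$ and applying Lemma \ref{lem:reg}. Then (A1) holds by Lemma \ref{lem:fixed} and the uniqueness recalled in Section \ref{results}. With $j=0$, the bounds for $i=2$ give (A2) by Taylor's formula, and those for $i\le1$ give (A3). Corollary \ref{cor} now applies.
\end{proof}

\appendix
\section{Assumption (B3) cannot be omitted}
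We construct a family with $C^\infty$ branches which satisfies (B1) and (B2), but not \eqref{eq:diffhat}. Let $\Delta=[0,1]$, $|\eps|<1/4$ and $\xi(x)=x(1-x)$. Given $\Psi_k\in C_c^\infty(0,1/2)$ with $|\Psi_k''|\le2^{-k-2}$ for $k\ge1$, take the inverse branches
\[
g_{0,\eps}(x)=\frac x2+\eps\xi(x),\qquad g_k(x)=1-2^{-k}+2^{-k-1}x+\Psi_k(x)-\Psi_k(x/2).
\]
Then (B1) and (B2) hold. Direct substitution shows that $\hat h=1+\sum_k\Psi_k'\in C^1$, and that
\[
q(x):=\dot P\hat h(x)=\tfrac12\hat h'(x/2)\,\xi(x)+\hat h(x/2)\,\xi'(x).
\]
Put $S_N(f)=\sum_{n<N}\hat L^nf(0)=\sum_{|w|<N}f(g_w(0))\,g_w'(0)$, where $g_w$ is the composition of unperturbed branches along the word $w$. If \eqref{eq:diffhat} held, Lemma \ref{lem:term} would give $q=(I-\hat L)\hat h^*$, and $S_N(q)$ would be bounded in $N$. We choose the $\Psi_k$ so that it is not.

By rescaling a fixed bump function, one finds $\eta>0$ with the following property. For any finite set $Z_k\subset(0,1/2)$, there is an admissible $\Psi_k$ with $\Psi_k=\Psi_k'=0$ and $\Psi_k''=\eta2^{-k}$ on $Z_k$. We take $\Psi_k$ of this form, and define $Z_1\subset Z_2\subset\cdots$ inductively.

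Given $\Psi_1,\dots,\Psi_{k-1}$, mark with a tilde the objects obtained by setting $\Psi_j=0$ for $j\ge k$. Then $\tilde q\in\Lip_0$. So Lemma \ref{lem:fixed} shows that $\tilde S_N(\tilde q)$ is bounded in $N$, and that $\tilde S_N(\xi)\to\infty$. Fix $N$ with $\tilde S_N(\tilde q+\eta2^{-k-1}\xi)\ge k$. Let $W$ be the set of words of length less than $N$ in the letters $0,\dots,r$, with $r$ so large that the other words contribute at most $1$ to $\tilde S_N(\tilde h)=N$. Let $Z_k$ consist of $Z_{k-1}$ and of the points $\tilde g_w(0)$ and $\tilde g_w(0)/2$, $w\in W$, that lie in $(0,1/2)$.

For $w\in W$, induction on $|w|$ shows that $y=g_w(0)$, $g_w'(0)$ and $\hat h(y)$ agree with their tilde versions. Moreover $q(y)\ge\tilde q(y)+\eta2^{-k-1}\xi(y)$. In particular, the words outside $W$ also contribute at most $1$ to $S_N(\hat h)=N$. Since $q$, $\tilde q$, $\xi$, $1/\hat h$ and $1/\tilde h$ are bounded by absolute constants, we obtain $S_N(q)\ge k-C$. As $k$ is arbitrary, \eqref{eq:diffhat} fails.

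\end{document}
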